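\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=2.6cm]{geometry}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{Higher order Lagrange-Poincar\'e reduction\\ for actions with isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove freeness and properness from the higher order Lagrange-Poincar\'e reduction theorem. For every smooth Lie group action we obtain reduced equations and a reduced variational principle on transversals to the orbits. For proper actions we obtain them globally on the singular orbit spaces, with smooth reconstruction across the strata. We also determine exactly the proper actions for which every invariant variational problem of order $k$ reduces to $(T^{(k)}Q)/G$.
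\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
When a Lie group $G$ acts freely and properly on a manifold $Q$, Hamilton's principle for an invariant Lagrangian descends to $(TQ)/G$ and yields the \textit{Lagrange-Poincar\'e equations}, \cite{CMR}. Theorem 4.1 of \cite{GHR} extends this to Lagrangians on $T^{(k)}Q$. It says that a curve is critical exactly when its image in $(T^{(k)}Q)/G$ satisfies a system of reduced equations or, equivalently, a constrained variational principle. The theory has since been developed on Lie algebroids and their higher analogues, \cite{Ma}, \cite{JR}, and for fields on principal bundles, \cite{CR}. In their application to group quotients, these extensions still rely on a free action. Freeness fails for the rotations of a sphere, for the Euclidean group, and at collinear configurations of particles.

Parts of the theory are known in the presence of isotropy. For proper actions, first order mechanical systems are written in slice coordinates in \cite{RSS}, and Hamiltonian flows descend to stratified spaces, \cite{SL}. Cubics on symmetric and homogeneous spaces are treated in \cite{CS} and \cite{GHMRV}. The invariant Euler-Lagrange equations of \cite{KO} are derived where a prolongation of the action is locally free; see \cite{KSS} for recent work on a global version for curves.

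\paragraph{Goals.}
We treat all orders $k\geq1$, all invariant Lagrangians, degenerate or not, and all smooth curves, including those along which the isotropy changes. There are three results.

First, the reduction theorem holds on transversals for \textit{every} smooth action (Theorem \ref{thm_local}). The reduced system has $\dim Q$ equations and unknowns. Isotropy contributes one additional momentum, computed explicitly from the reduced Lagrangian.

Second, for every \textit{proper} action the theorem holds globally on the singular spaces $(T^{(r)}Q)/G$, and each solution of the reduced equations comes from a smooth critical curve (Theorems \ref{thm_lift} and \ref{thm_global}).

Third, we find when the curve in $(T^{(k)}Q)/G$ alone decides criticality, as it does in \cite{GHR}. Theorem \ref{thm_criterion} gives a necessary and sufficient condition for each action and each Lagrangian. For a proper action, it holds for all invariant Lagrangians of order $k$ if and only if
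\begin{equation}\label{condition}
\zeta,\ \ad_\xi\zeta,\ \ldots,\ \ad_\xi^{k-1}\zeta\in\g_q\quad\Longrightarrow\quad \ad_\xi^k\zeta\in\g_q
\end{equation}
for all $\xi,\zeta\in\g$ and all isotropy algebras $\g_q$ (Theorem \ref{thm_sharp}).

\paragraph{Motivation and approach.}
A free particle in the plane shows the difficulty. Its image in the quotient of $T\R^2$ by the Euclidean group is its speed, and constant speed does not distinguish a line from a circle. We measure the missing information by the chain of isotropy algebras of the jets of a curve. Such chains are classical in Cartan's method of moving frames; see \cite{Gr}.

Reconstruction is a separate problem. A smooth curve in the orbit space of a representation of a compact group has a $C^1$ lift, \cite{PR}, and a smooth lift under a nonflatness assumption, \cite{AKLM}, but it need not have a smooth lift in general. We combine the rescaling of invariant polynomials used in those works with a viability theorem to lift all jets at once. No nonflatness assumption is then needed.

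\section{Geometric setting}

Manifolds and Lie groups are finite dimensional and second countable. The group $G$ acts smoothly on the left; a right action is converted by $g\mapsto g^{-1}$. We write $\xi\cdot y$ for the infinitesimal generator at $y$, and $G_y$, $\g_y$ for the isotropy group and algebra. Unless stated otherwise, curves are smooth and defined on $I=[t_0,t_1]$. All intervals have nonempty interior.

We use the following facts about a proper action on a manifold $Y$, \cite{Pa61}. Isotropy groups are compact, $Y/G$ is Hausdorff, and $GC$ is closed for compact $C$. Each $y$ has an invariant neighborhood $G\times_{G_y}N$, where the \textit{slice} $N$ is a ball about $0$ in an orthogonal representation of $G_y$. Thus $G_n\subset G_y$ for $n\in N$, and compactly supported $G_y$-invariant functions on $N$ extend to smooth invariant functions on $Y$. The same holds for sections of equivariant vector bundles. Finally, $Y$ has a complete invariant Riemannian metric, \cite{Ka}.

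\subsection{Higher order Euler-Lagrange equations}

Put $Q_r=T^{(r)}Q$ and let $j^rq(t)\in Q_r$ be the $r$-jet of $q$ at $t$. The action lifts to $Q_r$, and the lift of a proper action is proper. We call $[j^rq]:I\to Q_r/G$ the \textit{reduced curve of order $r$}. The map $j^{r+1}q\mapsto\frac d{dt}j^rq$ identifies $Q_{r+1}$ with an invariant affine subbundle of $TQ_r$. For $r\geq1$ it is modeled on the vertical bundle of $Q_r\to Q_{r-1}$. In natural coordinates one sees that an absolutely continuous curve in $Q_r$ whose velocity lies in $Q_{r+1}$ almost everywhere is the $r$-jet of a $C^r$ curve.

A vector field $w$ along $q$ induces a vector field $w^{[r]}$ along $j^rq$, with components $(w,\dot w,\ldots,w^{(r)})$. For a smooth Lagrangian $L:Q_k\to\R$, the first variation formula is
\begin{equation}\label{first_var}
\pair{dL}{w^{[k]}}=\pair{\E(L)}{w}+\frac d{dt}\pair{p}{w^{[k-1]}},
\end{equation}
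where the Euler-Lagrange covector and the \textit{Ostrogradsky momentum} $p(t)\in T^*Q_{k-1}$ are
\[
\E(L)=\sum_{j=0}^k(-1)^j\frac{d^j}{dt^j}\frac{\partial L}{\partial q^{(j)}},\qquad
p_{(i)}=\sum_{j=0}^{k-i-1}(-1)^j\frac{d^j}{dt^j}\frac{\partial L}{\partial q^{(i+j+1)}};
\]
see \cite{dLR}. A linear differential expression in $w$ splits in only one way into a term of order zero and the time derivative of another such expression, as one sees by comparing coefficients from the highest derivative down. We refer to this as \textit{uniqueness in \eqref{first_var}}. It shows that, for invariant $L$, the maps $\E(L):Q_{2k}\to T^*Q$ and $p:Q_{2k-1}\to T^*Q_{k-1}$ are equivariant.

A \textit{solution} is a curve along which $\E(L)=0$. This is equivalent to \textit{Hamilton's principle}: $\delta\int_IL\,dt=0$ whenever the $(k-1)$-jet of $\delta q$ vanishes at both endpoints. The Lagrangian is \textit{regular} if its Hessian in $q^{(k)}$ is invertible; a solution is then determined by its $(2k-1)$-jet at one time. It is \textit{hyperregular} if $p:Q_{2k-1}\to T^*Q_{k-1}$ is a diffeomorphism.

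\subsection{Isotropy along a curve}

Given $q$, let $\h_r(t)=\g_{j^rq(t)}$, so that $\h_0(t)\supset\h_1(t)\supset\cdots$. In a chart, define linear maps $A(t)\zeta=\zeta\cdot q(t)$. Then $\h_r=\bigcap_{i\leq r}\ker A^{(i)}$. If $\zeta(t)\in\h_r(t)$ is smooth, differentiation gives $A^{(i+1)}\zeta+A^{(i)}\dot\zeta=0$ for $i\leq r$. Hence
\begin{equation}\label{flag}
\zeta(t)\in\h_{r+1}(t)\quad\Longleftrightarrow\quad\dot\zeta(t)\in\h_r(t).
\end{equation}

Call an interior time \textit{generic} if $\dim\h_r$ is constant near it for all $r\leq\dim G+1$. By upper semicontinuity, generic times form an open dense set. Near such a time these $\h_r$ are smooth vector bundles, and there is a least $r\geq1$ with $\h_{r-1}=\h_r$. It is at most $1+\dim\h_0$. By \eqref{flag}, the sections of $\h_{r-1}$ are closed under differentiation, so $\h_{r-1}(t)$ is a constant subalgebra $\mathfrak k$. As $\mathfrak k$ fixes $q(t)$ for all nearby $t$, we get
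\begin{equation}\label{stable}
\h_i(t)=\mathfrak k\qquad\text{for all }i\geq r-1\text{ and all nearby }t.
\end{equation}

\begin{definition}
At a generic time, $\nu_q(t)$ is the least $r\geq1$ such that $\h_{r-1}(t)=\h_r(t)$. The \textit{index} $\nu$ of the action is the maximum of $\nu_q(t)$ over all curves and generic times.
\end{definition}

Thus $\nu\leq1+\max_q\dim\g_q$, and $\nu=1$ for a free action. For proper actions the index can be computed in the Lie algebra.

\begin{lemma}\label{lem_frame}
Let the action be proper, and fix $q$ and $r$. Every interval contains a subinterval with a smooth curve $g(t)\in G$ such that the isotropy groups $H_i$ of $g(t)^{-1}j^iq(t)$, $0\leq i\leq r$, do not depend on $t$.
\end{lemma}

\begin{proof}
Start with $g=e$ and $H_{-1}=G$, and suppose the assertion holds below level $i$. The isotropy group of $y(t)=g(t)^{-1}j^iq(t)$ lies in $H_{i-1}$. Choose an interior time $t_*$ at which its dimension is least and, subject to this, its number of components is least. Near $t_*$ write $y(t)=a(t)n(t)$, with $a(t)\in H_{i-1}$ smooth and $n(t)$ in a slice at $y(t_*)$ for the action of $H_{i-1}$. The isotropy group of $n(t)$ is contained in that of $y(t_*)$, so equals it by minimality. Replace $g$ by $ga$. The jets of lower order are unchanged, since $H_{i-1}$ fixes them.
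\end{proof}

\begin{proposition}\label{prop_index}
For a proper action, $\nu\leq k$ if and only if \eqref{condition} holds for all $q\in Q$ and $\xi,\zeta\in\g$.
\end{proposition}

\begin{proof}
In Lemma \ref{lem_frame} we have $\h_i(t)=\Ad_{g(t)}\mathfrak k_i$, with $\mathfrak k_i$ the Lie algebra of $H_i$. Let $\xi$ be the value of $g^{-1}\dot g$ at one time. Applying \eqref{flag} to $\Ad_{g(t)}\zeta$ gives $\mathfrak k_{i+1}=\{\zeta\in\mathfrak k_i:[\xi,\zeta]\in\mathfrak k_i\}$, and therefore
\begin{equation}\label{chain}
\mathfrak k_i=\{\zeta\in\g:\ad_\xi^l\zeta\in\mathfrak k_0\text{ for }0\leq l\leq i\}.
\end{equation}
So \eqref{condition} implies $\h_{k-1}=\h_k$ at a dense set of times, hence at all generic times. Conversely, for the curve $\exp(t\xi)q$ we may take $g(t)=\exp(t\xi)$. Then $\mathfrak k_{k-1}=\mathfrak k_k$ is exactly \eqref{condition}.
\end{proof}

\subsection{Curves with the same reduction}

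The next lemma does not assume properness.

\begin{lemma}\label{lem_same}
Let $q,\tilde q$ be curves and $r\geq1$.
\begin{itemize}
\item[\rm(a)] Suppose $\tilde q=gq$ with $g(t)$ smooth. Then $j^r\tilde q(t)=g(t)j^rq(t)$ for all $t$ if and only if $g^{-1}\dot g\in\h_{r-1}(t)$ for all $t$.
\item[\rm(b)] If the conditions in {\rm(a)} hold, $t_*$ is generic, and $\nu_q(t_*)\leq r$, then $\tilde q=g(t_*)q$ near $t_*$.
\item[\rm(c)] If $[j^r\tilde q]=[j^rq]$, every interval contains a subinterval of generic times on which $j^r\tilde q=g\,j^rq$ with $g(t)$ smooth.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\zeta=g^{-1}\dot g$. If $j^i\tilde q=g\,j^iq$, then $j^{i+1}\tilde q=g(j^{i+1}q+\zeta\cdot j^iq)$ in $TQ_i$. This gives (a) by induction. In (b), $\zeta$ takes values in the constant algebra $\mathfrak k$ of \eqref{stable}. Thus $g(t_*)^{-1}g(t)$ lies in the connected subgroup with Lie algebra $\mathfrak k$, which fixes $q(t)$.

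For (c), restrict to an interval of generic times and write $y=j^rq$, $\tilde y=j^r\tilde q$. Choose compact sets $C_n\subset G$ whose interiors form a countable base. The sets $F_n=\{t:\tilde y(t)\in C_ny(t)\}$ are closed. By Baire's theorem, some interior time $t_*$ lies on the boundary of none of them. Let $\tilde y(t_*)=g_*y(t_*)$. By the choice of $t_*$, for each neighborhood $U$ of $e$ we have $\tilde y(t)\in g_*Uy(t)$ for all $t$ near $t_*$.

Let $\m$ be a complement of $\h_r(t_*)$ in $\g$. By the inverse function theorem with parameter $t$, every element near $e$ is $\exp(\chi)\exp(\zeta)$ with small $\chi\in\m$ and $\zeta\in\h_r(t)$. Consequently $g_*^{-1}\tilde y(t)=\exp(\chi(t))y(t)$, where $\chi(t)\to0$ as $t\to t_*$. The map $(t,\chi)\mapsto(t,\exp(\chi)y(t))$ is an immersion at $(t_*,0)$, so it has a smooth local left inverse. Hence $\chi(t)$ is smooth near $t_*$.
\end{proof}

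\section{Lagrange-Poincar\'e reduction for arbitrary actions}

In this section the action is only assumed to be smooth, and $L:Q_k\to\R$ is invariant.

\paragraph{The reduced Lagrangian.}
Fix $q_0\in Q$, put $\h=\g_{q_0}$, and choose a vector space decomposition $\g=\h\oplus\m$. Choose a submanifold $S$ through $q_0$ whose tangent space there is complementary to $\g\cdot q_0$. After shrinking $S$, we identify it with an open subset of a vector space and assume that
\begin{equation}\label{split}
\m\oplus T_\rho S\longrightarrow T_\rho Q,\qquad(\chi,v)\longmapsto\chi\cdot\rho+v,
\end{equation}
is an isomorphism for all $\rho\in S$. We call $(\m,S)$ a \textit{transversal}. Define linear maps $a_\rho:\h\to\m$ and $b_\rho:\h\to T_\rho S$ by
\[
\zeta\cdot\rho=(a_\rho\zeta)\cdot\rho+b_\rho\zeta .
\]

A curve $(\rho,\sigma)$ in $S\times\m$ determines a curve in $Q$, up to a constant element of $G$, through
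\begin{equation}\label{recon}
q=g\rho,\qquad\dot g=g\sigma .
\end{equation}
Every curve has this form near any given time $t_*$. Indeed, take $q_0=q(t_*)$ and a time dependent vector field having $q$ as an integral curve. By \eqref{split}, this field has a unique lift under $(g,\rho)\mapsto g\rho$ whose $G$-component lies in $g\m$. The integral curve of the lift through $(e,q_0)$ gives \eqref{recon}.

For arbitrary curves $g(t)\in G$ and $\rho(t)\in S$, invariance allows us to write
\[
L\left(j^k(g\rho)\right)=\hat\ell\left(\rho,\ldots,\rho^{(k)},\xi,\ldots,\xi^{(k-1)}\right),\qquad\xi=g^{-1}\dot g .
\]
The \textit{reduced Lagrangian} $\ell$ is the restriction of $\hat\ell$ to $T^{(k)}S\times\m^k$. Its momenta, for $0\leq i<k$, are
\[
\gamma_{(i)}=\sum_{j=0}^{k-i-1}(-1)^j\frac{d^j}{dt^j}\frac{\partial\ell}{\partial\rho^{(i+j+1)}},\qquad
\pi_{(i)}=\sum_{j=0}^{k-i-1}(-1)^j\frac{d^j}{dt^j}\frac{\partial\ell}{\partial\sigma^{(i+j)}}\in\m^* .
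\]

\paragraph{Constrained variations.}
A variation $(\delta g,\delta\rho)$ with $\eta=g^{-1}\delta g$ induces $\delta q=g(\eta\cdot\rho+\delta\rho)$ and $\delta\xi=\dot\eta+[\sigma,\eta]$. We need $\delta\xi$ to lie in $\m$. Given curves $\chi(t)\in\m$ and $v(t)\in T_{\rho(t)}S$, let $\zeta(t)\in\h$ solve the linear equation
\begin{equation}\label{zeta}
\dot\zeta=[\sigma,\chi+a_\rho\zeta-\zeta]_{\h},
\end{equation}
where the subscript denotes projection along $\m$, and put
\begin{equation}\label{constrained}
\eta=\chi+a_\rho\zeta-\zeta,\qquad\delta\rho=v+b_\rho\zeta,\qquad\delta\sigma=\dot\eta+[\sigma,\eta].
\end{equation}
Equation \eqref{zeta} says precisely that $\delta\sigma\in\m$. Moreover,
\begin{equation}\label{same_var}
\delta q=g(\chi\cdot\rho+v),\qquad\delta\ell=\pair{dL}{\delta q^{[k]}}.
\end{equation}

Write $\delta_\zeta\rho$, $\delta_\zeta\sigma$ for the variations with $\chi=0$ and $v=0$, which leave $q$ unchanged. Define the \textit{isotropy momentum} $J(t)\in\h^*$ by
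\begin{equation}\label{J}
\pair J\zeta=\pair{\pi_{(0)}}{a_\rho\zeta}+\sum_{i=0}^{k-1}\pair{\gamma_{(i)}}{\frac{d^i}{dt^i}\delta_\zeta\rho}+\sum_{i=1}^{k-1}\pair{\pi_{(i)}}{\frac{d^{i-1}}{dt^{i-1}}\delta_\zeta\sigma}.
\end{equation}
All derivatives of $\zeta$ are eliminated here by \eqref{zeta} with $\chi=0$. The right hand side is then linear in $\zeta(t)$, and its coefficients depend only on the jets of $(\rho,\sigma)$ at $t$.

\paragraph{Hamilton's principle.}
Let $\hat\pi_{(i)}\in\g^*$ be the momenta of $\hat\ell$ along $(\rho,\sigma)$, so that $\hat\pi_{(i)}|_\m=\pi_{(i)}$, and put $\mu=\hat\pi_{(0)}$. Let $\E_\rho$ be the Euler-Lagrange expression of $\ell$ with respect to $\rho$. For \textit{arbitrary} $\eta\in\g$ and $\delta\rho$, the product rule gives
\begin{align*}
\delta\hat\ell&=\pair{\E_\rho}{\delta\rho}+\pair\mu{\delta\xi}+\dot\Theta
=\pair{\E_\rho}{\delta\rho}-\pair{\dot\mu-\ad^*_\sigma\mu}\eta+\frac d{dt}\left(\pair\mu\eta+\Theta\right),\\
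\Theta&=\sum_{i=0}^{k-1}\pair{\gamma_{(i)}}{\delta\rho^{(i)}}+\sum_{i=1}^{k-1}\pair{\hat\pi_{(i)}}{\delta\xi^{(i-1)}},
\end{align*}
with $\pair{\ad^*_\sigma\mu}\eta=\pair\mu{[\sigma,\eta]}$. Uniqueness in \eqref{first_var}, applied to the variables $(\eta,\delta\rho)$, yields
\begin{equation}\label{compare}
\pair{\E(L)}{\delta q}=\pair{\E_\rho}{\delta\rho}-\pair{\dot\mu-\ad_\sigma^*\mu}\eta,\qquad
\pair p{\delta q^{[k-1]}}=\pair\mu\eta+\Theta .
\end{equation}
Insert the variations with $\chi=0$, $v=0$ into the second identity. Its left hand side vanishes, so $\mu|_\h=J$. Thus $\mu=\pi_{(0)}+J$ in $\g^*=\m^*\oplus\h^*$. In the first identity it suffices, by \eqref{split}, to take $\eta\in\m$. Hence $\E(L)=0$ is equivalent to
\begin{framed}
\begin{equation}\label{LP_local}
\sum_{j=0}^k(-1)^j\frac{d^j}{dt^j}\frac{\partial\ell}{\partial\rho^{(j)}}=0,\qquad
\frac d{dt}\pi_{(0)}=\ad^*_\sigma\left(\pi_{(0)}+J\right)\Big|_{\m}.
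\end{equation}
\end{framed}
By \eqref{split} and \eqref{same_var}, the pairs $(\chi,v)$ whose $(k-1)$-jets vanish at the endpoints give exactly the variations in Hamilton's principle. We have proved the following.

\begin{theorem}[Reduction for arbitrary actions]\label{thm_local}
Let $G$ act smoothly on $Q$, let $L:T^{(k)}Q\to\R$ be invariant, and let $(\m,S)$ be a transversal. For curves related by \eqref{recon}, these four statements are equivalent.
\begin{itemize}
\item[\rm(i)] $q$ solves the Euler-Lagrange equations of $L$.
\item[\rm(ii)] $q$ satisfies Hamilton's principle.
\item[\rm(iii)] $(\rho,\sigma)$ solves \eqref{LP_local}, with $J$ given by \eqref{J}.
\item[\rm(iv)] $\delta\int_I\ell\,dt=0$ for all variations \eqref{zeta}--\eqref{constrained} in which $\chi^{(j)}$ and $v^{(j)}$ vanish at the endpoints for $0\leq j<k$. No endpoint condition is imposed on $\zeta$.
\end{itemize}
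Every curve in $Q$ has the form \eqref{recon} near each time, for a suitable transversal.
\end{theorem}

For a free and proper action, $\h=0$ and $J=0$. One obtains Theorem 4.1 of \cite{GHR} for the flat connection of a local trivialization.

\paragraph{Example: slices and symmetric spaces.}
For a proper action, take $S$ to be a slice and $\m$ to be $G_{q_0}$-invariant. Then $a_\rho=0$, the curve $\zeta$ in \eqref{J} is constant, and
\[
\pair J\zeta=\sum_{i=0}^{k-1}\pair{\gamma_{(i)}}{\zeta\cdot\rho^{(i)}}+\sum_{i=1}^{k-1}\pair{\pi_{(i)}}{[\zeta,\sigma^{(i-1)}]}.
\]
For $k=1$ this is the momentum of the slice representation, as in \cite{RSS}. On a compact symmetric space with the metric induced by an $\Ad$-invariant inner product, $S$ is a point and Riemannian cubics have $\ell=\frac12\|\dot\sigma\|^2$. Then $\pi_{(0)}=-\ddot\sigma$ and $J=[\sigma,\dot\sigma]$. We recover the equation $\dddot\sigma+[[\sigma,\dot\sigma],\sigma]=0$ of \cite{CS}, whose curvature term comes entirely from $J$.

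\section{Reduction to singular orbit spaces}

Theorem \ref{thm_local} is local, and it does not divide out the isotropy group of $q_0$. We now assume that the action is proper and pass to the full quotients $Q_r/G$.

\paragraph{Holonomic curves.}
Let $\mathcal R_r=C^\infty(Q_r)^G$ be the algebra of smooth functions on $Q_r/G$, and let $\mathcal R=\bigcup_r\mathcal R_r$. The total time derivative $d_T$ maps $\mathcal R_r$ to $\mathcal R_{r+1}$. A \textit{holonomic curve} is a family $c=(c_r)_{r\geq0}$ of maps $c_r:I\to Q_r/G$, compatible with the projections, such that $f\circ c$ is differentiable and
\begin{equation}\label{holonomic}
\frac d{dt}f(c(t))=(d_Tf)(c(t))\qquad\text{for every }f\in\mathcal R .
\end{equation}
This definition makes no reference to a curve in $Q$. It implies that each $f\circ c$ is smooth and, by the existence of invariant bump functions, that each $c_r$ is continuous. We regard $c_r(t)$ as an orbit in $Q_r$. A \textit{lift} of $c$ is a smooth curve $q$ with $j^rq(t)\in c_r(t)$ for all $r$ and $t$.

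\paragraph{Reconstruction.}
We show that every holonomic curve has a lift. The tool is the following viability theorem, \cite{Ha}, \cite[Chapter 4, Section 2]{AC}.

\begin{quote}
Let $\mathcal K\subset\R^n$ be locally compact, and let $F$ be an upper semicontinuous map from $\mathcal K$ to the nonempty compact convex subsets of $\R^n$. Suppose that each $F(x)$ contains a vector $v$ with $\liminf_{\varepsilon\downarrow0}\varepsilon^{-1}\operatorname{dist}(x+\varepsilon v,\mathcal K)=0$. Then every point of $\mathcal K$ is the initial point of an absolutely continuous curve $x:[0,T]\to\mathcal K$, $T>0$, with $\dot x\in F(x)$ almost everywhere.
\end{quote}

\textit{Step 1: tangency.} Fix $t<t_1$ and $y\in c_r(t)$. Each orbit $c_{i+1}(t)$ projects onto $c_i(t)$, so $y$ extends to a compatible sequence of jets in these orbits. By Borel's lemma there is a smooth curve $u$ with $j^ru(0)=y$ and $j^iu(0)\in c_i(t)$ for all $i$. Put $z=j^{r+1}u(0)\in T_yQ_r$. We claim that, in a chart at $y$,
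\begin{equation}\label{tangency}
c_r(t+\varepsilon)\text{ contains a point }y+\varepsilon z+o(\varepsilon)\qquad\text{as }\varepsilon\downarrow0 .
\end{equation}
Let $N$ be a slice at $y$. Write $j^ru(\varepsilon)=a(\varepsilon)n(\varepsilon)$ with smooth $a$ and $n$, where $a(0)=e$ and $n(\varepsilon)=\varepsilon v+O(\varepsilon^2)\in N$. By continuity, choose $m(\varepsilon)\in N\cap c_r(t+\varepsilon)$ tending to $0$.

For $f\in\mathcal R_r$, the functions $f(c(t+\varepsilon))$ and $f(j^ru(\varepsilon))$ have the same Taylor series at $0$, by \eqref{holonomic}. A $G_y$-invariant homogeneous polynomial $P$ of degree $d$ on $N$ agrees near $0$ with such an $f$. Therefore
\[
P(m(\varepsilon))=\varepsilon^dP(v)+O(\varepsilon^{d+1}),\qquad\text{and so}\qquad P(m(\varepsilon)/\varepsilon)\to P(v).
\]
Taking $P=\|\cdot\|^2$ shows that $m(\varepsilon)/\varepsilon$ is bounded. Invariant polynomials separate the orbits of a compact group, so all its limit points lie in $G_yv$. After moving $m(\varepsilon)$ within its $G_y$-orbit, we have $m(\varepsilon)=n(\varepsilon)+o(\varepsilon)$. The points $a(\varepsilon)m(\varepsilon)$ prove \eqref{tangency}.

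\textit{Step 2: lifts of finite order.} Give each $Q_r$ a complete invariant metric. The squared norm on $Q_{r+1}\subset TQ_r$ belongs to $\mathcal R$, so the norm is bounded along $c_{r+1}$ by a constant $C_r$. Set
\[
\mathcal K=\{(t,y):t_0\leq t<t_1,\ y\in c_r(t)\},\qquad
F(t,y)=\{1\}\times\{z\in Q_{r+1}\cap T_yQ_r:\|z\|\leq C_r\}.
\]
The set $\mathcal K$ is closed in $[t_0,t_1)\times Q_r$. In charts, $F$ is locally bounded and has closed graph and compact convex values. By \eqref{tangency}, the viability theorem applies at every point of $\mathcal K$.

Fix a compatible sequence of initial jets $y_i\in c_i(t_0)$, and take a maximal solution $y(t)$ starting at $y_r$. It is $C_r$-Lipschitz, so by completeness it has a limit at the right end of its interval. The limit lies over $c_r$, and the solution could be continued if that end were less than $t_1$. Hence $y$ is defined on all of $I$. Its velocity lies in $Q_{r+1}$, so $y=j^rq_r$ for a $C^r$ curve $q_r$.

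\textit{Step 3: passage to the limit.} For $i<r$, the curve $j^iq_r$ starts at $y_i$ and has velocity $j^{i+1}q_r(t)\in c_{i+1}(t)$. It is thus $C_i$-Lipschitz, independently of $r$, and stays in a fixed compact ball. The Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence along which $j^iq_r$ converges uniformly for every $i$. The limit $q$ of these $q_r$ is smooth, and $j^iq(t)\in c_i(t)$ because orbits are closed.

Finally, two curves with the same reduced curve of order $\nu$ are locally congruent on a dense open set of times, by Lemma \ref{lem_same}. By continuity they have the same reduced curves of all orders. This establishes the next theorem.

\begin{theorem}[Reconstruction]\label{thm_lift}
For a proper action, every holonomic curve $c$ has a smooth lift on the whole interval $I$. Moreover, $c$ is determined by $c_\nu$.
\end{theorem}

\begin{remark}
No finite truncation of \eqref{holonomic} is enough. Let $SO(2)$ act on $\mathbb C$, fix $r\geq1$, and put $q(t)=t^re^{\mathrm i\log|t|}$ for $t\neq0$. Then $q^{(j)}=\alpha_jt^{r-j}e^{\mathrm i\log|t|}$ with constants $\alpha_j\neq0$. Thus $[j^rq]$ is the projection of the smooth curve $(\alpha_jt^{r-j})_{j\leq r}$ in $Q_r$. It extends across $t=0$ and satisfies \eqref{holonomic} for $f\in\mathcal R_{r-1}$. By Lemma \ref{lem_same}(a), a smooth curve in $\mathbb C$ with this reduction would be a constant rotation of $q$ for $t>0$. But $q^{(r)}$ has no limit at $0$.
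\end{remark}

\paragraph{Constrained variations.}
Put $s=\min(2k,\nu)$. We consider equivariant smooth maps $X:Q_s\to TQ$ covering the projection to $Q$. A family $\mathcal X$ of such maps is \textit{complete} if, for each $z\in Q_s$ over $q$, the vectors $X(z)$ span the $G_z$-fixed subspace of $T_qQ$. The family of all such maps is complete: extend a fixed vector to a compactly supported section over a slice at $z$, average over $G_z$, and extend equivariantly. Fix a complete family; it does not depend on the Lagrangian.

For $f\in\mathcal R_r$ and a scalar function $\varphi(t)$, the variation $\delta q=\varphi\,X(j^sq)$ gives
\begin{equation}\label{Xj}
\delta f=\sum_{j=0}^r\varphi^{(j)}X_jf,\qquad\text{where locally}\qquad
X_jf=\sum_{i=j}^r\binom ij\pair{\frac{\partial f}{\partial q^{(i)}}}{d_T^{\,i-j}X}.
\end{equation}
The first identity determines $X_jf$, which is therefore independent of the chart and invariant. So the $X_j$ are derivations of $\mathcal R$, and $\delta c=\sum_j\varphi^{(j)}X_j$ is a variation defined on the orbit spaces.

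\paragraph{Hamilton's principle.}
Let $\ell\in\mathcal R_k$ be the invariant Lagrangian $L$, viewed as a function on $Q_k/G$. Integration by parts shows that $\int_I\ell(c)\,dt$ is stationary for all these variations, with the $(k-1)$-jet of $\varphi$ vanishing at the endpoints, exactly when
\begin{framed}
\begin{equation}\label{LP_global}
\sum_{j=0}^k(-1)^j\frac{d^j}{dt^j}(X_j\ell)(c(t))=0\qquad\text{for all }X\in\mathcal X .
\end{equation}
\end{framed}
Let $q$ be a lift of $c$. By \eqref{Xj} and uniqueness in \eqref{first_var}, the left hand side equals $\pair{\E(L)}{X(j^sq)}$. Solutions therefore satisfy \eqref{LP_global}.

For the converse, we claim that $G_{j^sq(t)}$ fixes $j^{2k}q(t)$ for a dense set of times. This is clear if $s=2k$. If $s=\nu$, apply Lemma \ref{lem_frame} with $r=\nu$ inside any interval of generic times. For $a\in H_\nu$, the smooth curve $g(t)ag(t)^{-1}$ fixes $j^\nu q(t)$. By Lemma \ref{lem_same}(b) with $\tilde q=q$, its value at $t_*$ fixes $q$ near $t_*$. This proves the claim.

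At such a time, equivariance shows that the covector $\E(L)$ is fixed by the compact group $G_{j^sq(t)}$. By \eqref{LP_global} it annihilates all vectors fixed by this group. Averaging shows that it is zero, as in the principle of symmetric criticality, \cite{Pa79}. By continuity, $\E(L)=0$ on $I$. Together with Theorem \ref{thm_lift}, this proves the global reduction theorem.

\begin{theorem}[Singular Lagrange-Poincar\'e reduction]\label{thm_global}
Let $G$ act properly on $Q$, let $L:T^{(k)}Q\to\R$ be invariant, and let $\mathcal X$ be a complete family. Every holonomic curve $c$ has a smooth lift, and for each lift $q$ these four statements are equivalent.
\begin{itemize}
\item[\rm(i)] $q$ solves the Euler-Lagrange equations of $L$.
\item[\rm(ii)] $q$ satisfies Hamilton's principle.
\item[\rm(iii)] $c$ solves \eqref{LP_global}.
\item[\rm(iv)] $\delta\int_I\ell(c)\,dt=0$ for all $\delta c=\sum_j\varphi^{(j)}X_j$, where $X\in\mathcal X$ and $\varphi^{(j)}$ vanishes at the endpoints for $0\leq j<k$.
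\end{itemize}
\end{theorem}

\paragraph{Case of a free action.}
Here the invariant vector fields on $Q$ form a complete family. A principal connection identifies them with the sections of $T(Q/G)\oplus\Ad Q$. The equations $\pair{\E(L)}X=0$ for the two summands are the two Lagrange-Poincar\'e equations of \cite{GHR}, now for an arbitrary connection.

\section{The order of the reduced space}

We say that an order $r\geq1$ is \textit{sufficient} for $L$ if every curve with the same reduced curve of order $r$ as a solution is itself a solution. This means exactly that criticality is equivalent to some condition on the curve in $Q_r/G$. If $r$ is sufficient, so is every larger order. Let $r_k$ be the least order sufficient for all invariant Lagrangians on $Q_k$.

\subsection{A criterion for each Lagrangian}

The action is again arbitrary. Order $2k$ is sufficient because $\E(L)$ is equivariant. Order $r$ is also sufficient if $\nu_q\leq r$ for every solution $q$. Indeed, by Lemma \ref{lem_same}, a curve with the same reduction as $q$ is then locally congruent to $q$ on a dense open set of times, so it is a solution by continuity.

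\paragraph{Moving a solution by its isotropy.}
Let $q$ be a solution with momentum $p$, and let $\tilde q=gq$, where $\zeta=g^{-1}\dot g\in\h_{k-1}(t)$. Since $\zeta$ fixes $j^{k-1}q(t)$, it acts linearly on the cotangent space there. We write $\zeta p$ for the image of $p$. For every vector field $w$ along $\tilde q$,
\begin{equation}\label{defect}
\pair{dL}{w^{[k]}}=\frac d{dt}\pair{gp}{w^{[k-1]}}-\pair{g(\zeta p)}{w^{[k-1]}}.
\end{equation}
To check this at $t_*$, replace $(q,g)$ by $(g(t_*)q,\,g\,g(t_*)^{-1})$, so that $g(t_*)=e$. Then $q$ and $\tilde q$ have the same $k$-jet at $t_*$, by Lemma \ref{lem_same}(a). In a chart, $w$ can also be read as a vector field along $q$, and \eqref{first_var} shows that the left hand side at $t_*$ is $\frac d{dt}\sum_i\langle p_{(i)},w^{(i)}\rangle$. At $t_*$, the components of $gp$ have values $p_{(i)}$ and derivatives $\dot p_{(i)}+(\zeta p)_{(i)}$. This proves \eqref{defect}.

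Suppose that $r\geq k$ and that $\h_{r-1}(t)\,p(t)=0$ at the generic times of every solution. If $[j^r\tilde q]=[j^rq]$ for a solution $q$, then Lemma \ref{lem_same} and \eqref{defect} show that $\E(L)$ vanishes along $\tilde q$ on a dense set. So $r$ is sufficient.

Conversely, suppose that $r\geq1$ is sufficient. Let $q$ be a solution, $t_*$ a generic time, and $\zeta(t)$ a smooth section of $\h_{r-1}$ supported near $t_*$. For a scalar function $\varphi$, solve
\[
g_\varepsilon^{-1}\dot g_\varepsilon=\varepsilon\varphi\zeta,\qquad g_\varepsilon(t_0)=e .
\]
By Lemma \ref{lem_same}(a), each $g_\varepsilon q$ is a solution. If $r\geq k$, integrate \eqref{defect} for the vector field $g_\varepsilon w$, where $w$ is a vector field along $q$ vanishing near the endpoints. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\int_I\varphi\langle\zeta p,w^{[k-1]}\rangle\,dt=0$. As $\varphi$ and $w$ are arbitrary, $\zeta p=0$.

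If instead $L$ is regular, with no restriction on $r$, then $g_\varepsilon q=q$, since these solutions agree near $t_0$. Thus $g_\varepsilon(t_*)$ fixes $j^rq(t_*)$. Differentiating in $\varepsilon$ gives $\int_{t_0}^{t_*}\varphi\zeta\,dt\in\h_r(t_*)$. Letting $\varphi$ concentrate at $t_*$ from the left, we find $\zeta(t_*)\in\h_r(t_*)$. Hence $\nu_q(t_*)\leq r$. We collect these conclusions.

\begin{theorem}[Sufficient orders]\label{thm_criterion}
Let $G$ act smoothly on $Q$, and let $L:T^{(k)}Q\to\R$ be invariant.
\begin{itemize}
\item[\rm(a)] The order $\min(2k,\nu)$ is sufficient.
\item[\rm(b)] An order $r\geq k$ is sufficient if and only if $\h_{r-1}(t)\,p(t)=0$ at every generic time of every solution.
\item[\rm(c)] If $L$ is regular, an order $r\geq1$ is sufficient if and only if $\nu_q(t)\leq r$ at every generic time of every solution.
\end{itemize}
\end{theorem}

\subsection{The exact range for proper actions}

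Assume that the action is proper and $\nu>k$. We construct a hyperregular invariant Lagrangian of order $k$ having a solution with $\nu_q>k$. The difficulty is that curves with $\nu_q>k$ may have to stay in singular strata, whereas solutions can leave these strata at once.

\paragraph{The first order case.}
Let $k=1$. By Proposition \ref{prop_index} and \eqref{chain}, there is a vector $z=\xi\cdot q_0$ with $\g_z\neq\g_{q_0}$. On a neighborhood $G\times_{G_{q_0}}N$, average an invariant metric over the involution $[g,n]\mapsto[g,-n]$. Patch the result with a global invariant metric away from $Gq_0$. The orbit is locally the fixed set of an isometry, hence totally geodesic. The geodesic with initial velocity $z$ stays in $Gq_0$, and $G_{\dot q(t)}=G_z$ by equivariance of the geodesic flow. So $\h_0\neq\h_1$ along it, and the kinetic energy is the required Lagrangian.

\paragraph{A curve with conserved momentum.}
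Let $k\geq2$, and put $M=Q_{k-1}$. Choose invariant metrics on $Q$ and $M$. Take a curve $u$ with $\nu_u>k$ on an interval of generic times. It is not locally constant, so after shrinking we may assume that $\dot u\neq0$ and that Lemma \ref{lem_frame} holds with $r=k$. In particular $\dim H_{k-1}>\dim H_k$. Reparametrization does not change isotropy groups of jets, so we arrange that $\|\dot u(t)\|=1+t$ for small $|t|$.

The invariant function $\tau=\|\dot q\|-1$ on $M$ is smooth where $\dot q\neq0$, and $\tau(j^{k-1}u(t))=t$. Consequently
\[
(aH_{k-1},t)\longmapsto a\,g(t)^{-1}j^{k-1}u(t)
\]
is an injective immersion. Let $O\subset M$ be its image, and let
\[
B=\{b\in TO\cap Q_k:d\tau(b)=1\}.
\]
The fiber of $B$ at $x=j^{k-1}u(t)$ is $j^ku(t)+\g_{j^{k-2}u(t)}\cdot x$, of constant dimension $\dim H_{k-2}-\dim H_{k-1}$. Thus $B$ is an invariant affine subbundle of $TO$. On $T^*O$ consider the smooth invariant Hamiltonian
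\[
\mathsf h(\alpha)=\max_{b\in B_x}\left(\pair\alpha b-\tfrac12\|b\|^2\right),\qquad\alpha\in T_x^*O .
\]
Its fiber derivative is the point of $B_x$ nearest to $\alpha^\sharp$.

Put $x_0=j^{k-1}u(0)$, $z=j^ku(0)$, and $K=G_z$. Let $\alpha(t)$ be the integral curve with $\alpha(0)=z^\flat$. Its base curve has velocity in $B\subset Q_k$, so it equals $j^{k-1}q$ for a curve $q$ with $j^kq(0)=z$ and $\tau(j^{k-1}q(t))=t$. The group $K$ fixes $\alpha(t)$, hence $q$. For small $t$, the group $G_{j^kq(t)}$ contains $K$ and is conjugate to a subgroup of $K$, so by compactness it equals $K$. On the other hand, $G_{j^{k-1}q(t)}$ is conjugate to $H_{k-1}$. Therefore $\nu_q>k$ at all generic times near $0$.

Extend $\alpha(t)$ by zero on $(TO)^\perp$ to a covector $\bar\alpha(t)$ on $M$. Define a covector $\lambda(t)$ on $Q_k$ at $j^kq(t)$ by
\begin{equation}\label{lambda}
\pair\lambda{w^{[k]}}=\frac d{dt}\pair{\bar\alpha}{w^{[k-1]}} .
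\end{equation}
It is fixed by $K$. Taking $w=\xi\cdot q$ and using Noether's theorem for $\mathsf h$, we see that it annihilates the orbit directions. By \eqref{first_var}, $q$ is a solution for any $L$ with $dL(j^kq(t))=\lambda(t)$.

\paragraph{Construction of the Lagrangian.}
Let $L_0=\frac12\|\cdot\|^2$ on $Q_k\subset TM$, and put $\beta(t)=\lambda(t)-dL_0(j^kq(t))$. This covector is also $K$-fixed and annihilates the orbit directions. On the tangent space at $z$ to the fiber of $Q_k\to M$, both $\lambda(0)$ and $dL_0$ are given by $z^\flat$. Hence $\beta(0)$ annihilates $T_zY$, where $Y$ is the part of $Q_k$ over the orbit $Gx_0$.

Take a small slice $N$ at $z$, and write $j^kq(t)=a(t)n(t)$ with $a(0)=e$ and $n(t)\in N$. The group $G_{n(t)}=a(t)^{-1}Ka(t)$ lies in $K$, so it equals $K$. Thus $K$ fixes $n(t)$ and $a(t)^{-1}\beta(t)$. The intersection $N\cap Y$ is transverse and lies in $\{\tau=0\}$, while $\tau(n(t))=t$. We may therefore choose coordinates $(\tau,y)$ on $N$ in which $n(t)=(t,0)$ and $N\cap Y$ is a linear subspace of $\{\tau=0\}$. Write
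\[
a(t)^{-1}\beta(t)\big|_{TN}=\beta_0(t)\,d\tau+\beta_1(t)\cdot dy,\qquad
F(\tau,y)=\int_0^\tau\beta_0(t)\,dt+\beta_1(\tau)\cdot y .
\]
The function $F$ has this prescribed differential along $n(t)$, and it vanishes on $N\cap Y$. Averaging over $K$ preserves both properties. Multiply by a compactly supported $K$-invariant cutoff equal to $1$ near $z$, and extend invariantly to $Q_k$. The resulting function, still called $F$, vanishes on $Y$, has support compact modulo $G$, and satisfies $dF(j^kq(t))=\beta(t)$ for small $t$.

The Hessian of $F$ along the affine fibers of $Q_k\to M$ vanishes on $Y$. The set where its norm is at least $\frac12$ is compact modulo $G$. Its projection to $M$ is thus closed and misses $Gx_0$. Choose a smooth invariant function $\psi:M\to[0,1]$ that vanishes on this projection and equals $1$ near $x_0$, and set
\[
L=L_0+\psi F .
\]
The fiber Hessian of $L$ is at least $\frac12$ everywhere. Therefore $q^{(k)}\mapsto p_{(k-1)}$ is a diffeomorphism on each fiber. For $1\leq i<k$, the momentum $p_{(k-1-i)}$ is affine in $q^{(k+i)}$, with linear part $\pm$ this Hessian, and involves no higher derivative. So $L$ is hyperregular. Since $dL=\lambda$ along $j^kq$ for small $t$, the curve $q$ is a solution there.

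By Theorem \ref{thm_criterion}(c), order $k$ is not sufficient for $L$. For any $k$ and any $\nu\geq2$, the construction can be made at order $\min(k,\nu-1)$ and the resulting Lagrangian pulled back to $Q_k$. Combining this with Theorem \ref{thm_criterion}(a) and Proposition \ref{prop_index} gives the following.

\begin{theorem}[Exact range of reduction to $(T^{(k)}Q)/G$]\label{thm_sharp}
For a proper action and $k\geq1$, these statements are equivalent.
\begin{itemize}
\item[\rm(i)] For every invariant $L:T^{(k)}Q\to\R$, whether a curve is a solution depends only on its image in $(T^{(k)}Q)/G$.
\item[\rm(ii)] The same holds for every hyperregular invariant $L:T^{(k)}Q\to\R$.
\item[\rm(iii)] $\nu\leq k$.
\item[\rm(iv)] Condition \eqref{condition} holds for all $q\in Q$ and $\xi,\zeta\in\g$.
\end{itemize}
Moreover,
\begin{equation}\label{bounds}
\min(k+1,\nu)\leq r_k\leq\min(2k,\nu).
\end{equation}
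In particular, $r_k=\nu$ whenever $\nu\leq k+1$.
\end{theorem}

Statement (i) thus holds for all proper abelian actions, and for $SO(3)$ acting on $S^2$ exactly when $k\geq2$. Properness cannot be omitted from the implication (i)$\Rightarrow$(iii). For the affine group of $\R^n$, all invariant Lagrangians are constant, while the curve $(t,\ldots,t^n)$ has $\nu_q=n+1$.

\paragraph{Example: Euclidean splines.}
Let $G=O(n)\ltimes\R^n$ act on $\R^n$, $n\geq2$. Taking linear parts identifies $\h_r$ with $\mathfrak{so}(W_r)$, where $W_r=\operatorname{span}(\dot q,\ldots,q^{(r)})^\perp$. Hence $\nu\leq n$. For $2\leq m\leq n$, the curve $(t,t^2,\ldots,t^{m-1},0,\ldots,0)$ has $\nu_q=m$, so $\nu=n$. If $m\leq2k$, this curve is a solution for $L=\frac12\|q^{(k)}\|^2$. By Theorem \ref{thm_criterion}(c), $r_k=\min(2k,n)$. The upper bound in \eqref{bounds} is therefore attained for every $k$ and every value of $\nu$.

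\paragraph{Example: cubic harmonics.}
One might expect that $r_k=\min(2k,\nu)$ for all proper actions. This is false. Let $V$ be the space of cubic forms on $\R^4$ modulo multiples of $|x|^2$, and let $G=SO(4)\ltimes V$ act on $Q=V$. We show that $\nu=4$ and $r_2=3$.

Identify $\h_r$ with the subalgebra of $\mathfrak{so}(4)$ fixing $\dot q,\ldots,q^{(r)}$. Suppose that $\nu_q\geq4$ on an interval of generic times, so that $\h_0,\h_1,\h_2,\h_3$ are distinct. Then $\h_1$ is not abelian. Otherwise, apply \eqref{chain} to the curve $\dot q$ and the action of $SO(4)$. For $\zeta\in\mathfrak k_1$ we would have $\ad_\zeta^2\xi=0$. Since $\ad_\zeta$ is skew, this gives $[\zeta,\xi]=0$, and hence $\h_2=\h_3$.

A proper nonabelian subalgebra of $\mathfrak{so}(4)$ either contains one of the two simple ideals or is the stabilizer of a unit vector. The subgroup generated by either ideal contains $-1$, which fixes no nonzero element of $V$. Thus $\h_1$ is the stabilizer of a unit vector $e_1(t)$, locally smooth in $t$. Writing $x_i=\pair{e_i(t)}x$, we get $\dot q=a(t)x_1^3$ with $a\neq0$.

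The map $v\mapsto x_1^2\pair vx$ from $e_1^\perp$ to $V$ is injective. Differentiating $\dot q$ twice, we see that $\h_1\neq\h_2\neq\h_3$ holds exactly when $e_1$ has an orthonormal Frenet frame with
\[
\dot x_1=\kappa_1x_2,\qquad\dot x_2=-\kappa_1x_1+\kappa_2x_3,\qquad\dot x_3=-\kappa_2x_2+\kappa_3x_4,\qquad\kappa_1\kappa_2\neq0 .
\]
In that case $\h_2$ is the stabilizer of $e_1,e_2$, and $\h_3=0$. Such curves exist, so $\nu=4$.

Now let this curve be a solution for an invariant $L$ of order $2$, and identify $V^*$ with $V$ invariantly. Both $\partial L/\partial\dot q$ and $p_{(1)}=\partial L/\partial\ddot q$ are fixed by $\h_2$, so they are cubic forms in $x_1,x_2$. It follows that
\[
p_{(0)}=\frac{\partial L}{\partial\dot q}-\dot p_{(1)}=\sum_{i=0}^3a_i(t)x_1^{3-i}x_2^i+x_3P_t(x_1,x_2),
\]
with $P_t$ quadratic. By translation invariance, the Euler-Lagrange equation is $\dot p_{(0)}=0$. The cubic monomials of degree at most one in $x_4$ form a basis of $V$, so we can compare coefficients.

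The terms containing $x_3^2$ give $\partial P_t/\partial x_2=0$, that is, $P_t=b(t)x_1^2$. The coefficients of $x_2^2x_3$, $x_2^3$, and $x_1x_2x_3$ then give, in turn,
\[
3\kappa_2a_3=0,\qquad\dot a_3+\kappa_1a_2=0,\qquad\kappa_2a_2+\kappa_1b=0 .
\]
Hence $b=0$, and $\h_2p=0$. At generic times with $\nu_q\leq3$, the same conclusion follows from $\h_2=\h_3$ and the equivariance of $p$. By Theorem \ref{thm_criterion}(b), order $3$ is sufficient for every $L$, and \eqref{bounds} gives $r_2=3$.

\section{Conclusions}

Higher order Lagrange-Poincar\'e reduction needs neither freeness nor properness when it is carried out on transversals. For proper actions it is global, and all reduced solutions can be reconstructed smoothly through changes of isotropy. Its original form, in which the curve in $(T^{(k)}Q)/G$ decides criticality for every invariant Lagrangian, holds for a proper action exactly under condition \eqref{condition}.

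When $k\geq2$ and $\nu\geq k+2$, Theorem \ref{thm_criterion} characterizes the sufficient orders $r\geq k$ for each Lagrangian, but we have no closed formula for $r_k$. Such a formula cannot involve only $k$ and $\nu$: for $k=2$ and $\nu=4$, the last two examples attain the two different bounds in \eqref{bounds}.

\end{document}
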